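# Sharp Malliavin nondegeneracy and entire densities for Hermite processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the Hermite process of order $q\ge2$ and index $H\in(1/2,1)$. Moldavskaya recently proved, first for $q=3$ and then for all $q$, that $P(\|DZ_1\|\le\varepsilon)$ decays faster than every power of $\varepsilon$, and that the finite-dimensional densities are Schwartz functions. We find the true rate: for every $q\ge 2$,
$$-\log P(\|DZ_1\|\le\varepsilon)\asymp\varepsilon^{-2/(2H-1)}\qquad(\varepsilon\to0).$$
We also prove that all finite-dimensional densities are strictly positive and extend to entire functions of order at most $1/(1-H)$. For even $q$ this order is attained. The estimates are uniform in the time grid and explicit in the number of time points. The method also gives $-\log P(\sup_{[0,1]}|Z|\le\varepsilon)\asymp\varepsilon^{-1/H}$.

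## 1. Introduction

Fix an integer $q\ge2$ and $H\in(1/2,1)$. Put
$$\alpha=\frac{2(1-H)}q,\qquad \beta=\frac{1+\alpha}2,\qquad \rho=\frac1{1-H},$$
so that $q\alpha<1$. Let $K_s(x)=B(1-\beta,\alpha)^{-1/2}(s-x)_+^{-\beta}$, where $B$ is the beta function. Then
$$\int_{\mathbb R}K_s(x)K_t(x)\,dx=|s-t|^{-\alpha}.\tag{1.1}$$
Let $W$ be an isonormal process on $L^2(\mathbb R)$, with multiple integrals $\mathcal I_k$ and Malliavin derivative $D$. The Hermite process is
$$Z_t=\mathcal I_q\Big(\int_0^tK_s^{\otimes q}\,ds\Big).$$
The usual normalization $EZ_1^2=1$ only changes the constants below.

### 1.1. Previous results

- Loosveldt, Nachit, Nourdin and Tudor proved absolute continuity of the finite-dimensional laws for every $q$ [LNNT1]. For $q=2$ they obtained all negative moments of the Malliavin determinant, Schwartz densities, and bounds on their derivatives [LNNT2].
- For $q=3$, Moldavskaya [M1] proved $P(\|DZ_1\|_{L^2(0,1)}\le\varepsilon)\le C_N\varepsilon^N$ for every $N$. She deduced Malliavin nondegeneracy and Schwartz densities. She also bounded each derivative of the density of $m$ normalized increments by $C\exp(-c\sum_j|x_j|^{2/3})$, uniformly in the grid, when all $x_j\ge2$ or all $x_j\le-2$. These constants depend in an unspecified way on $m$ and on the derivative.
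- The strongest result I know is Moldavskaya's sequel [M2]. It proves polynomial small-ball bounds of every order, nondegeneracy and Schwartz densities for **every** $q$. It also covers Wiener integrals of bounded, linearly independent weights, uniformly over compact families. Its main theorems give no rate beyond "every power", and no regularity beyond the Schwartz class.

For the single variable $Z_1$ with $q=2$, one has a weighted chi-square expansion with weights $\lambda_n\sim Cn^{-H}$ [VT]. The rates below for the law of $Z_1$ and for its full gradient can be derived from this expansion, and I claim no novelty in that case. Lower bounds on path oscillations are in [Ay] and, for $q=2$, in [KNSV]. I know of no earlier two-sided small-deviation estimate for any $q\ge2$.

### 1.2. New results

Unless stated otherwise, $c,C>0$ depend **only on $q$ and $H$**. They may change from line to line.

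Let $I_1,\dots,I_m$ be disjoint nonempty open subintervals of $[0,T]$, with $m$ and $T$ arbitrary. Write $Z(I)$ for the increment of $Z$ over $I$, and set
$$V=(V_1,\dots,V_m),\qquad V_j=|I_j|^{-H}Z(I_j).$$
For a random vector $F$, let $\Gamma_F=(\langle DF_i,DF_j\rangle_{L^2(0,T)})_{i,j}$. The full Malliavin matrix dominates $\Gamma_F$, so our nondegeneracy bounds hold for it too.

**Theorem 1 (sharp nondegeneracy).**

(a) For all $r\ge1$ and $\varepsilon>0$,
$$E(\det\Gamma_V)^{-r}\le\big(Cr^{2H-1}\big)^{rm},\qquad P(\lambda_{\min}(\Gamma_V)\le\varepsilon)\le Cm\,e^{-c\varepsilon^{-1/(2H-1)}}.$$

(b) For $0<\varepsilon\le1$,
$$e^{-C\varepsilon^{-2/(2H-1)}}\le P\big(\|DZ_1\|_{L^2(\mathbb R)}\le\varepsilon\big)\le P\big(\|DZ_1\|_{L^2(0,1)}\le\varepsilon\big)\le Ce^{-c\varepsilon^{-2/(2H-1)}}.$$

**Theorem 2 (entire, positive densities).**

(a) For all $y\in\mathbb R^m$,
$$|Ee^{iy\cdot V}|\le\exp\Big(-c\sum_{j=1}^m\min\big(y_j^2,|y_j|^{1/H}\big)\Big).\tag{1.2}$$

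(b) The density $p$ of $V$ is strictly positive on $\mathbb R^m$ and extends to an entire function on $\mathbb C^m$ of order at most $\rho$. For every multi-index $n$ and every $x\in\mathbb R^m$,
$$|\partial^np(x)|\le C^{m+|n|}\,(n!)^H\exp\big(-c\max_j|x_j|^{2/q}\big).\tag{1.3}$$

For distinct positive times, $(Z_{t_1},\dots,Z_{t_m})$ is an invertible linear image of such a $V$. So it also has a positive entire density. Since a maximum dominates an average, (1.3) contains the density estimate of [M1] and extends it to every $q$ and to all of $\mathbb R^m$.

**Theorem 3 (Wiener integrals).** Let $f_1,\dots,f_m\in L^{1/H}(0,T)$ be real and linearly independent, and let $F_j=\int_0^Tf_j\,dZ$. With constants depending also on $T$ and the $f_j$,
$$|Ee^{iy\cdot F}|\le Ce^{-c|y|^{1/H}},\qquad P(\lambda_{\min}(\Gamma_F)\le\varepsilon)\le Ce^{-c\varepsilon^{-1/(2H-1)}}.$$
In particular, $F$ has an entire density of order at most $\rho$.

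**Theorem 4 (small deviations, left tail and exact order).**

(a) For $0<\varepsilon\le1$,
$$e^{-C\varepsilon^{-1/H}}\le P\Big(\sup_{0\le t\le1}|Z_t|\le\varepsilon\Big)\le Ce^{-c\varepsilon^{-1/H}}.$$

(b) If $q$ is even, then
$$e^{-Cx^\rho}\le P(Z_1\le-x)\le Ce^{-cx^\rho}\qquad(x\ge1),$$
and the density of $Z_1$ has order exactly $\rho$. Hence, for even $q$, neither the exponent $1/H$ in (1.2) nor the power $H$ in (1.3) can be improved.

For odd $q$, I do not prove that these last two exponents are optimal. Theorems 1(b) and 4(a) are two-sided for every $q\ge2$.

### 1.3. Method

Formally, $Z_t=\int_0^t{:}X(s)^q{:}\,ds$ with $X(s)=W(K_s)$. We construct Cameron–Martin directions that shift $X$ by a constant on one interval and leave it unchanged elsewhere. For disjoint intervals they satisfy a Bessel inequality with an absolute constant. After a suitable conditioning, the increments of $Z$ then become *independent polynomials of one Gaussian variable each, with deterministic leading coefficients*. This gives the upper bounds in Theorems 1–3 and 4(a). For the lower bounds we use the same directions to steer the path.

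Several ingredients have precedents.

- Conditioning along finitely many directions is the stratification method of [DLS].
- Bounding the gradient from below by Bessel's inequality is the starting point of [M1, M2].
- Our directions are the kernels of Mandelbrot and Van Ness [MVN].
- The white noise on intervals in Section 5 is a variant of the constructions in [Ta, BM].
- Section 6 adapts the stability estimates of constructive field theory, in the spirit of [BG].

No result of [LNNT1, LNNT2, M1, M2] is used in the proofs.

## 2. Preliminaries

We use the following standard facts; see [Bo, J, N].

- **Hypercontractivity.** A scalar or Hilbert-valued variable $F$ in the $k$-th chaos satisfies $\|F\|_r\le(r-1)^{k/2}\|F\|_2$ for $r\ge2$. Hence $P(|F|>t\|F\|_2)\le C_ke^{-c_kt^{2/k}}$.
- **Kolmogorov's criterion.** Write $[g]_{\gamma,I}=\sup_{s\ne t\in I}|g_t-g_s|/|t-s|^\gamma$. Suppose a continuous process satisfies $\|g_t-g_s\|_r\le C_r|t-s|^a$ on $I$ for all $r$. Then, for $\gamma<a$, each moment of $[g]_{\gamma,I}$ is bounded in terms of $(C_r)$, $a$, $\gamma$ and $|I|$.
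- **Cameron–Martin.** By the Cameron–Martin formula and Cauchy–Schwarz,
$$P(W+h\in A)\le e^{\|h\|^2/2}P(W\in A)^{1/2}.\tag{2.1}$$

For compactly supported $f\in L^{1/H}(\mathbb R)$ and $1\le k\le q$, set
$$J_k(f)=\mathcal I_k\Big(\int f(s)K_s^{\otimes k}\,ds\Big),\qquad J_0(f)=\int f.$$
By (1.1), $EJ_k(f)^2=k!\iint f(s)f(t)|s-t|^{-k\alpha}ds\,dt$. The integral converges absolutely by the Hardy–Littlewood–Sobolev inequality, since $k\alpha\le2-2H$. The Wiener integral $\int f\,dZ$ is $J_q(f)$.

Let $Z^{(k)}_t=J_k(1_{[0,t]})$, taken in its continuous version. This process has stationary increments and is self-similar of index $H_k=1-k\alpha/2$. We have $Z^{(0)}_t=t$, $Z^{(q)}=Z$ and $H_q=H$.

For $h\in L^2(\mathbb R)$, put $a_h(s)=\int K_s(x)h(x)\,dx$. If $a_h$ is bounded, then almost surely
$$J_k(f)(W+h)=\sum_{l=0}^k\binom klJ_l(fa_h^{k-l})(W),\qquad \langle DJ_k(f),h\rangle=kJ_{k-1}(fa_h).\tag{2.2}$$
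These are the usual translation and derivative formulas for multiple integrals. Indeed, contracting the kernel of $J_k(f)$ with $h^{\otimes(k-l)}$ gives the kernel of $J_l(fa_h^{k-l})$. Fubini's theorem applies here because the same contraction formed with $|f|$ and $|h|$ is square integrable.

**Lemma 2.1.** Let $\eta$ be standard normal.

(a) If a real polynomial $Q$ has degree $q-1$ and leading coefficient $\lambda\neq0$, then $E|Q(\eta)|^{-s}\le C|\lambda|^{-s}$ for $0\le s\le1/q$.

(b) If a real polynomial $Q$ has degree at most $q$ and $\lambda$ is its coefficient of $x^q$, then $|Ee^{iQ(\eta)}|\le e^{-c\min(\lambda^2,1)}$.

*Proof.* (a) Put $d=q-1$. If $|Q(x)|\le t|\lambda|$, then $x$ is within $t^{1/d}$ of the real part of a root of $Q$. So $P(|Q(\eta)|\le t|\lambda|)\le d\,t^{1/d}$. Integrate this bound, using $s\le 1/q<1/d$.

(b) Adding a constant to $Q$, assume that $Ee^{iQ(\eta)}=a\in[0,1]$. Then $E|e^{iQ(\eta)}-1|^2=2(1-a)$. For $0\le t\le1$ we have the finite-difference identity
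$$\sum_{l=0}^q(-1)^{q-l}\binom qlQ(x+lt)=q!\,\lambda t^q.$$
It implies
$$|e^{iq!\lambda t^q}-1|\le\sum_{l=0}^q\binom ql|e^{iQ(x+lt)}-1|.$$
Take the $L^2$ norm over $x\in[0,1]$. The Gaussian density is bounded below on $[0,q+1]$, so $|e^{iq!\lambda t^q}-1|^2\le C(1-a)$. Choose $t$ with $q!|\lambda|t^q=\min(|\lambda|,1)$. This gives $1-a\ge c\min(\lambda^2,1)$. ∎

## 3. Conditional independence of the increments

**Lemma 3.1.** There is $\kappa=\kappa(\alpha)>0$ with the following property. To each bounded interval $I=(a,b)$ one can associate $e_I\in L^2(\mathbb R)$, supported in $[a,\infty)$, such that
$$a_{e_I}=\kappa|I|^{-\alpha/2}1_I\quad\text{a.e.}\tag{3.1}$$
Moreover, for disjoint intervals $I_1,\dots,I_n$, all $x\in\mathbb R^n$ and all $v\in L^2(\mathbb R)$,
$$\Big\|\sum_jx_je_{I_j}\Big\|^2\le\frac12\sum_jx_j^2,\qquad \sum_j\langle v,e_{I_j}\rangle^2\le\frac12\|v\|^2.\tag{3.2}$$

*Proof.* Let $g_I(x)=(x-a)_+^{\beta-1}-(x-b)_+^{\beta-1}$. Its singularities are square integrable, and it is $O(x^{\beta-2})$ at infinity. So $g_I\in L^2$, and scaling gives $\|g_I\|^2=c_0|I|^\alpha$ with $c_0>0$. Put $e_I=g_I/(2\|g_I\|)$. The identity
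$$\int(s-x)_+^{-\beta}(x-a)_+^{\beta-1}dx=B(1-\beta,\beta)\,1_{\{s>a\}}$$
gives (3.1).

The map $I\mapsto g_I$ is additive over adjacent intervals. For $a<b\le a'<b'$, polarization therefore gives
$$\langle g_{(a,b)},g_{(a',b')}\rangle=\frac{c_0}2\big[(b'-a)^\alpha+(a'-b)^\alpha-(a'-a)^\alpha-(b'-b)^\alpha\big].$$
This is nonpositive because $t\mapsto t^\alpha$ is concave. Thus the Gram matrix $G$ of the $e_{I_j}$ has diagonal entries $1/4$ and nonpositive off-diagonal entries. Since $G$ is positive semidefinite,
$$\sum_{i,j}G_{ij}x_ix_j\le\sum_{i,j}G_{ij}\big(x_ix_j+|x_i||x_j|\big)\le\frac12\sum_jx_j^2.$$
This is the first inequality in (3.2). The second follows by taking adjoints. ∎

For a bounded interval $I$, define $\mu_I(f)=|I|^{H-1}\int_If$.

**Proposition 3.2.** Let $I_1,\dots,I_n$ be disjoint bounded intervals. One can realize
$$W=Y+\sum_j\eta_je_{I_j},$$
where $Y$ is a Gaussian process and $\eta_1,\dots,\eta_n$ are independent standard normal variables, independent of $Y$. For every compactly supported $f\in L^{1/H}$, almost surely,
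$$J_q(f1_{I_j})=Q_j(\eta_j),\qquad \langle DJ_q(f),e_{I_j}\rangle=Q_j'(\eta_j).$$
Here $Q_j$ is a polynomial of degree at most $q$ with $Y$-measurable coefficients. Its coefficient of $x^q$ is the deterministic number $\kappa^q\mu_{I_j}(f)$. The remainder $J_q(f)-\sum_jQ_j(\eta_j)$ is $Y$-measurable.

*Proof.* Let $Y$ be a centered Gaussian process on $L^2(\mathbb R)$, independent of $\eta$, with
$$E[Y(h)Y(h')]=\langle h,h'\rangle-\sum_j\langle h,e_{I_j}\rangle\langle h',e_{I_j}\rangle.$$
By (3.2), $EY(h)^2\ge\|h\|^2/2$. The process $h\mapsto Y(h)+\sum_j\eta_j\langle h,e_{I_j}\rangle$ is isonormal, and we call it $W$.

The laws of $Y$ and $W$ differ only on the finite-dimensional span of the $e_{I_j}$, where both are nondegenerate. So these laws are equivalent. Hence $J_l(g)(Y)$ is well defined, and (2.2) holds with $Y$ in place of $W$ for each fixed shift $\sum_jx_je_{I_j}$. By independence and Fubini's theorem we may substitute $x=\eta$.

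By (3.1), only the $j$-th shift acts on a function supported in $I_j$. No shift acts on a function supported outside $\bigcup_jI_j$, which proves the claim about the remainder. We obtain $J_q(f1_{I_j})=Q_j(\eta_j)$ with
$$Q_j(x)=\sum_{l=0}^q\binom ql\big(\kappa|I_j|^{-\alpha/2}x\big)^{q-l}J_l(f1_{I_j})(Y).$$
The coefficient of $x^q$ is as stated because $q\alpha/2=1-H$. Finally,
$$\langle DJ_q(f),e_{I_j}\rangle=q\kappa|I_j|^{-\alpha/2}J_{q-1}(f1_{I_j}),$$
and the same expansion identifies this with $Q_j'(\eta_j)$. ∎

We record two consequences. First, conditioning on $Y$ and applying Lemma 2.1(b) gives
$$|Ee^{iJ_q(f)}|\le\exp\Big(-c\sum_j\min\big(\mu_{I_j}(f)^2,1\big)\Big).\tag{3.3}$$

Second, suppose that $f$ is supported in $[0,T]$ and that all $I_j\subset[0,T]$. Then $DJ_q(f)$ vanishes on $(T,\infty)$ and $e_{I_j}$ vanishes on $(-\infty,0)$. Applying (3.2) to $v=1_{(0,T)}DJ_q(f)$ gives
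$$\|DJ_q(f)\|_{L^2(0,T)}^2\ge\sum_j\langle DJ_q(f),e_{I_j}\rangle^2.\tag{3.4}$$

## 4. Nondegeneracy and densities

### Proof of Theorem 1(a) and of the upper bound in 1(b)

Let $N=\lceil2qr\rceil$. Divide each $I_j$ into $N$ equal intervals $I_{j,i}$, and put
$$\xi_{j,i}=N^H\langle DV_j,e_{I_{j,i}}\rangle,\qquad \Lambda_j=N^{-2H}\sum_{i=1}^N\xi_{j,i}^2.$$
By (2.2) and (3.1), $\langle DV_l,e_{I_{j,i}}\rangle=0$ for $l\ne j$. Applying (3.4) to $y\cdot V$ for all $y\in\mathbb Q^m$ therefore yields the matrix inequality
$$\Gamma_V\succeq\operatorname{diag}(\Lambda_1,\dots,\Lambda_m)\quad\text{a.s.}\tag{4.1}$$

Apply Proposition 3.2 to the $mN$ intervals $I_{j,i}$ and to $f=\sum_j|I_j|^{-H}1_{I_j}$. Here $\mu_{I_{j,i}}(f)=N^{-H}$. Given $Y$, the $\xi_{j,i}$ are thus independent. Each is a polynomial of degree $q-1$ in a standard normal variable, with leading coefficient $q\kappa^q$.

The inequality of arithmetic and geometric means gives $\Lambda_j\ge N^{1-2H}\prod_i|\xi_{j,i}|^{2/N}$. Since $2r/N\le1/q$ and $N\le3qr$, Lemma 2.1(a) gives
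$$E[\Lambda_j^{-r}\mid Y]\le N^{(2H-1)r}C^N\le(C_1r^{2H-1})^r.$$
The $\Lambda_j$ are conditionally independent, so (4.1) implies
$$E(\det\Gamma_V)^{-r}\le(C_1r^{2H-1})^{rm},\qquad E\lambda_{\min}(\Gamma_V)^{-r}\le m(C_1r^{2H-1})^r.$$

Now take $r=(eC_1\varepsilon)^{-1/(2H-1)}$. If $r\ge1$, Markov's inequality gives $P(\lambda_{\min}(\Gamma_V)\le\varepsilon)\le me^{-r}$. If $r<1$, the bound $me^{1-r}$ is trivial. This proves (a). The upper bound in (b) is the case $m=T=1$, $I_1=(0,1)$. ∎

### Proof of Theorem 2

**Characteristic function.** We have $y\cdot V=J_q(f)$ with $f=\sum_jy_j|I_j|^{-H}1_{I_j}$. Divide $I_j$ into $N_j=\max(1,\lfloor|y_j|^{1/H}\rfloor)$ equal intervals. On each of them $\mu_I(f)=y_jN_j^{-H}$. Their total contribution to the sum in (3.3) is $y_j^2$ if $|y_j|\le1$, and $N_j\ge|y_j|^{1/H}/2$ otherwise. This proves (1.2).

In particular, $\varphi(y)=Ee^{iy\cdot V}$ satisfies
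$$|\varphi(y)|\le C^m\exp\Big(-c\sum_j|y_j|^{1/H}\Big).\tag{4.2}$$
Since $1/H>1$, the function $p(z)=(2\pi)^{-m}\int e^{-iz\cdot y}\varphi(y)\,dy$ is entire. Its restriction to $\mathbb R^m$ is the density of $V$.

**Growth and derivatives.** Fix $x\in\mathbb R^m$ and put $g(w)=p(x+w)\exp(-\frac12\sum_jw_j^2)$. With $\zeta$ a standard Gaussian vector in $\mathbb R^m$,
$$\widehat g(y):=\int_{\mathbb R^m}e^{iy\cdot w}g(w)\,dw=E\big[e^{iy\cdot(V-x)}e^{-|V-x|^2/2}\big]=E\big[e^{-i(y+\zeta)\cdot x}\varphi(y+\zeta)\big].$$
We bound $\widehat g$ in two ways.

Since $1/H<2$, we have $|y_j+\zeta_j|^{1/H}\ge\frac12|y_j|^{1/H}-|\zeta_j|^{1/H}$ and $Ee^{c|\zeta_j|^{1/H}}<\infty$. So $\widehat g$ satisfies a bound of the form (4.2), uniformly in $x$.

Also, for every $j$, hypercontractivity gives
$$|\widehat g(y)|\le P(|V_j|\ge|x_j|/2)+e^{-x_j^2/8}\le Ce^{-c|x_j|^{2/q}}.$$
The geometric mean of these two bounds is
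$$|\widehat g(y)|\le C^m\exp\Big(-c\sum_j|y_j|^{1/H}-c\max_j|x_j|^{2/q}\Big).$$

The Fourier inversion formula for $g$ extends to $\mathbb C^m$ by analytic continuation. In it we use Young's inequality $|w_j||y_j|\le\frac c2|y_j|^{1/H}+C|w_j|^\rho$. We then remove the Gaussian factor from $g$ using $|w_j|^2\le1+|w_j|^\rho$. The result is
$$|p(x+w)|\le C^m\exp\Big(C\sum_j|w_j|^\rho-c\max_j|x_j|^{2/q}\Big),\qquad w\in\mathbb C^m.$$
Thus $p$ has order at most $\rho$. Apply Cauchy's estimate with radius $n_j^{1-H}$ in each variable for which $n_j\ge1$. Since $n_j!\,n_j^{-(1-H)n_j}\le(n_j!)^H$, this gives (1.3).

**Positivity.** By Proposition 3.2, $V_j=Q_j(\eta_j)$, where $Q_j$ has degree $q$ and leading coefficient $\kappa^q>0$. Fix $x\in\mathbb R^m$. A nonzero real-analytic function vanishes only on a null set, so $P(V_j<x_j\text{ for all }j)>0$. Hence the $Y$-measurable event
$$A=\{\inf Q_j<x_j\text{ for all }j\}$$
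has positive probability.

On $A$, each $Q_j$ takes the value $x_j$ somewhere and is Lipschitz near that point. By conditional independence,
$$\liminf_{\delta\downarrow0}\,(2\delta)^{-m}P\big(\max_j|V_j-x_j|\le\delta\mid Y\big)>0\quad\text{on }A.$$
Fatou's lemma and the continuity of $p$ give $p(x)>0$. ∎

**Remark.** Order the times, pass to increments, and use (1.2) and Dirichlet's integral. This gives
$$\int_{[0,1]^m}\int_{\mathbb R^m}\big|Ee^{i\sum_jy_jZ_{t_j}}\big|\,dy\,dt\le\frac{m!\,C^m\,\Gamma(1-H)^m}{\Gamma(1+m(1-H))}\le C^mm^{Hm}.$$
This integral controls the moments of local times. For $q=2$, the bound obtained in [KNSV] is $C^mm^{2Hm}$.

### Proof of Theorem 3

In this proof, constants may depend on $T$ and the $f_j$. For a unit vector $u\in\mathbb R^m$, let $f_u=\sum_ju_jf_j$. Let $A_N$ be the operator that averages over the partition of $[0,T]$ into $N$ equal intervals.

We have $A_Nf_u\to f_u$ in $L^1$, uniformly in $u$. Also $\|A_Nf_u\|_{1/H}\le C$, and $\inf_u\|f_u\|_1>0$ by linear independence. For large $N$ and every $t>0$, Hölder's inequality therefore gives
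$$c\le\|A_Nf_u\|_1\le tT+C\,\big|\{|A_Nf_u|\ge t\}\big|^{1-H}.$$
Take $t=c/(2T)$. We obtain $\delta>0$ and $N_0$ such that, for all $N\ge N_0$ and all $u$, at least $n=\lceil\delta N\rceil$ of the intervals satisfy
$$|\mu_I(f_u)|\ge\delta N^{-H}.$$
For large $|y|$, apply (3.3) to $|y|f_{y/|y|}$ with $N=\lfloor|y|^{1/H}\rfloor$. This proves the Fourier bound. Fourier inversion and Young's inequality then give the claim about the density.

Next put $\Phi(u)=\|DJ_q(f_u)\|_{L^2(0,T)}$. Apply Proposition 3.2 and (3.4) to the $n$ intervals above. Then $\Phi(u)^2\ge n\prod_{i\le n}|Q_i'(\eta_i)|^{2/n}$, so Lemma 2.1(a) gives
$$E\Big[\big(\Phi(u)^2N^{2H}/n\big)^{-n/(2q)}\Big]\le C^n.$$
By Markov's inequality there is $c_1>0$ such that, for all $u$ and all $N\ge N_0$,
$$P\big(\Phi(u)\le2c_1N^{1/2-H}\big)\le e^{-\delta N}.$$

The function $\Phi$ is Lipschitz with constant $\Theta=(\sum_j\|DF_j\|^2)^{1/2}$. Hypercontractivity gives $P(\Theta>N^q)\le Ce^{-cN}$. Take a net of the unit sphere with mesh $c_1N^{1/2-H-q}$ and at most $CN^C$ points. A union bound yields
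$$P\big(\min_u\Phi(u)\le c_1N^{1/2-H}\big)\le CN^Ce^{-\delta N}+Ce^{-cN}.$$
Since $\lambda_{\min}(\Gamma_F)=\min_u\Phi(u)^2$, the theorem follows. ∎

### Proof of the upper bound in Theorem 4(a)

Suppose $\sup_{[0,1]}|Z|\le\varepsilon$. Then the $N$ normalized increments over the uniform partition of $[0,1]$ are all at most $2\varepsilon N^H$ in absolute value. By (1.3) with $n=0$, this has probability at most $(C_2\varepsilon N^H)^N$. For small $\varepsilon$, take $N=\lfloor(eC_2\varepsilon)^{-1/H}\rfloor$, which makes the bound at most $e^{-N}$. ∎

## 5. Lower bounds

### 5.1. A second representation

Let $\mathrm{He}_k(x;v)=E(x+i\sqrt v\,\eta)^k$ be the Hermite polynomial with variance $v$. We use the identities
$$\mathcal I_k(h^{\otimes k})=\mathrm{He}_k(W(h);\|h\|^2),\qquad \mathrm{He}_k(x+y;v)=\sum_{l=0}^k\binom klx^{k-l}\mathrm{He}_l(y;v).\tag{5.1}$$

Put $K_s^\varepsilon=\varepsilon^{-1}\int_s^{s+\varepsilon}K_u\,du$, which belongs to $L^2(\mathbb R)$. The average of $|\cdot|^{-\alpha}$ over any interval with endpoint $r$ is at most $C|r|^{-\alpha}$. Hence, by (1.1),
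$$0\le\int K^\varepsilon_sK_t\le C|s-t|^{-\alpha},\qquad 0\le\int K_s^\varepsilon K_t^\varepsilon\le C|s-t|^{-\alpha}.\tag{5.2}$$
For $s\ne t$, both integrals tend to $|s-t|^{-\alpha}$ as $\varepsilon\to0$. Expanding the squared norm and using dominated convergence, we get
$$\int f(s)(K_s^\varepsilon)^{\otimes k}ds\longrightarrow\int f(s)K_s^{\otimes k}ds\quad\text{in }L^2,\tag{5.3}$$
for bounded, compactly supported $f$ and $k\le q$.

Now let $\mathcal E=\{(a,b):a<b\}$ be the space of intervals, and define
$$\nu(da\,db)=\alpha(\alpha+1)(b-a)^{-2-\alpha}da\,db,\qquad \widetilde K_s(a,b)=1_{\{a<s<b\}}.$$
Then
$$\int\widetilde K_s\widetilde K_t\,d\nu=\alpha(\alpha+1)\int_0^\infty(r-|s-t|)_+\,r^{-2-\alpha}dr=|s-t|^{-\alpha}.$$
So the map $\int f(s)K_s\,ds\mapsto\int f(s)\widetilde K_s\,ds$ extends to an isometry $U$ between the closed spans of these functions. The proof of (5.3) applies equally to $\widetilde K$. Therefore $U^{\otimes k}$ maps $\int f(s)K_s^{\otimes k}ds$ to $\int f(s)\widetilde K_s^{\otimes k}ds$.

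It follows that the joint law of $Z^{(1)},\dots,Z^{(q)}$ and of the full norm $\|DZ_T\|$ is unchanged if we replace $K$ by $\widetilde K$ and $W$ by a white noise $\widetilde W$ on $(\mathcal E,\nu)$. In this representation $D_{(a,b)}Z_T=qZ^{(q-1)}((a,b)\cap[0,T])$, so
$$\|DZ_T\|^2=q^2\int_{\mathcal E}\big|Z^{(q-1)}((a,b)\cap[0,T])\big|^2\,\nu(da\,db).\tag{5.4}$$
Since $2H_{q-1}-\alpha=2H$, scaling in (5.4) shows that $\|DZ_T\|$ has the law of $T^H\|DZ_1\|$.

### 5.2. Confining the path

Fix $1\le n\le q$ and $0<\gamma<H_n$. In this subsection, constants may also depend on $n$ and $\gamma$. Given an integer $L\ge1$, define the cells $I_j=((j-1)L,jL)$ and the polynomials
$$R_j(x)=\sum_{k=0}^n\binom nkx^{n-k}Z^{(k)}(I_j).$$
By (2.2), $R_j(x)$ is the increment of $Z^{(n)}$ over $I_j$ after a shift $h$ with $a_h=x$ on $I_j$. Given real numbers $x_+$, $x_-$ and $M$, call the cell $I_j$ *good* if
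$$R_j(x_+)\ge1,\qquad R_j(x_-)\le-1,\qquad\max_{1\le k\le n}[Z^{(k)}]_{\gamma,I_j}\le M.$$

**Lemma 5.1.** One can choose $x_\pm$, $L$ and $M$ so that, for all $N\ge1$,
$$P(I_1,\dots,I_N\text{ are all good})\ge e^{-CN}.$$

*Proof.* We work with $\widetilde W$.

**Step 1: short and long intervals.** Split $\mathcal E$ into $\mathcal E_0=\{b-a\le1\}$ and $\mathcal E_1=\{b-a>1\}$. The process $S(s)=\widetilde W(\widetilde K_s1_{\mathcal E_1})$ is stationary and Gaussian, with variance $v=1+\alpha$. It satisfies $E(S(t)-S(s))^2\le2\alpha|t-s|$, so we may take it continuous.

Define $J_l^0$ like $J_l$, using the kernel $\widetilde K_s1_{\mathcal E_0}$. These integrals are independent of $S$. No interval in $\mathcal E_0$ contains two points at distance more than $1$. So for $1\le l\le q$, an interval $I$ and bounded $g$,
$$EJ_l^0(g1_I)^2\le l!\,\|g\|_\infty^2\iint_{I^2}\frac{1_{\{|s-t|\le1\}}}{|s-t|^{l\alpha}}\,ds\,dt\le C\|g\|_\infty^2\min\big(|I|,|I|^{2H_l}\big).\tag{5.5}$$

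Expand $(\widetilde K_s1_{\mathcal E_0}+\widetilde K_s1_{\mathcal E_1})^{\otimes k}$. Multiple integrals over the disjoint sets $\mathcal E_0$ and $\mathcal E_1$ factorize, so (5.1) gives
$$J_k(f)=\sum_{l=0}^k\binom klJ_l^0\big(f\,\mathrm{He}_{k-l}(S;v)\big).\tag{5.6}$$
On the right, the independent path $S$ is treated as fixed. Using (5.1) again,
$$R_j(x)=\int_{I_j}\mathrm{He}_n(x+S(s);v)\,ds+\sum_{l=1}^n\binom nlJ_l^0\big(1_{I_j}\mathrm{He}_{n-l}(x+S;v)\big).\tag{5.7}$$

**Step 2: one cell.** The nonzero polynomial $\mathrm{He}_n(\cdot\,;v)$ has mean zero under $N(0,v)$, so it takes both signs. Choose $x_\pm$, $\delta\in(0,1]$ and $\theta>0$ such that
$$\pm\mathrm{He}_n(x_\pm+z;v)\ge2\theta\qquad\text{for }|z|\le\delta.$$
Condition on a path $S$ with $\sup_{[0,NL]}|S|\le\delta$. The following bounds are uniform over such paths, over $N$, and over $j\le N$.

At $x=x_\pm$, the first term of (5.7) has sign $\pm$ and absolute value at least $2\theta L$. By (5.5), the remaining sum is centered with variance at most $CL$, where $C$ does not depend on $L$. Fix $L\ge1/\theta$ large enough. By Chebyshev's inequality, the first two conditions for a good cell then hold with conditional probability at least $7/8$.

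By (5.5), (5.6) and hypercontractivity, the conditional $L^r$ norm of $Z^{(k)}_t-Z^{(k)}_s$ is at most $C_{r,L}|t-s|^{H_n}$ for $s,t\in I_j$ and $k\le n$. By Kolmogorov's criterion we can fix $M$ so that the third condition holds with conditional probability at least $7/8$. Each cell is then good with conditional probability at least $3/4$.

**Step 3: all cells.** Given $S$, whether $I_j$ is good depends only on the noise on those intervals of $\mathcal E_0$ that meet $I_j$. Since $L\ge1$, this event is independent of the family of corresponding events for $I_1,\dots,I_{j-2}$.

Let $\pi_j$ be the conditional probability that the first $j$ cells are good, with $\pi_{-1}=\pi_0=1$. Then
$$\pi_j\ge\pi_{j-1}-\tfrac14\pi_{j-2}.$$
As in the proof of the Lovász local lemma, induction gives $\pi_j\ge\pi_{j-1}/2$. Hence $\pi_N\ge2^{-N}$.

Finally we use the Gaussian correlation inequality [R]: a centered Gaussian measure $\mu$ satisfies $\mu(A\cap A')\ge\mu(A)\mu(A')$ for closed symmetric convex sets $A,A'$. Apply it on finite sets of times and pass to the limit. With stationarity, this gives
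$$P\Big(\sup_{[0,NL]}|S|\le\delta\Big)\ge P\Big(\sup_{[0,1]}|S|\le\delta\Big)^{NL}.$$
The probability on the right is positive, because a centered Gaussian measure on $C[0,1]$ charges every ball centered at $0$. Multiplying by $2^{-N}$ completes the proof. ∎

**Proposition 5.2.** With $L$ as above, there is $M_1<\infty$ such that, for all $N\ge1$,
$$P\Big(|Z^{(n)}_t-Z^{(n)}_s|\le M_1\min(1,|t-s|^\gamma)\ \text{ for all }s,t\in[0,NL]\Big)\ge e^{-CN},\tag{5.8}$$
$$P\big(Z^{(n)}_{NL}\le-N\big)\ge e^{-CN}.\tag{5.9}$$

*Proof.* Lemma 5.1 concerns only the joint law of the $Z^{(k)}$, so we may return to the original noise $W$. For $\sigma\in\{+,-\}^N$, put
$$h_\sigma=\kappa^{-1}L^{\alpha/2}\sum_{j=1}^Nx_{\sigma_j}e_{I_j}.$$
By Lemma 3.1, $\|h_\sigma\|^2\le CN$ and $a_{h_\sigma}=x_{\sigma_j}$ on $I_j$. Let $z^\sigma=Z^{(n)}(W+h_\sigma)$. By (2.2) and continuity, almost surely, for all $\sigma$, all $j\le N$ and all $s,t\in\overline{I_j}$,
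$$z^\sigma_t-z^\sigma_s=\sum_{k=0}^n\binom nkx_{\sigma_j}^{n-k}\big(Z^{(k)}_t-Z^{(k)}_s\big).$$

Suppose all $N$ cells are good. Then $[z^\sigma]_{\gamma,I_j}\le M'$ for a constant $M'$. The increment of $z^\sigma$ over $I_j$ is $R_j(x_{\sigma_j})$. It has sign $\sigma_j$ and absolute value between $1$ and $M'L^\gamma$.

The value $z^\sigma_{(j-1)L}$ depends only on $\sigma_1,\dots,\sigma_{j-1}$. We can therefore choose the signs successively, taking $\sigma_j=-$ if $z^\sigma_{(j-1)L}\ge0$ and $\sigma_j=+$ otherwise. By induction, $|z^\sigma_{jL}|\le M'L^\gamma$ for all $j\le N$. Hence $\sup_{[0,NL]}|z^\sigma|\le2M'L^\gamma$. Also $|z^\sigma_t-z^\sigma_s|\le2M'|t-s|^\gamma$ when $|t-s|\le1$.

Thus $z^\sigma$ satisfies the inequalities in (5.8) with $M_1=4M'L^\gamma$. Let $A$ be the event in (5.8). A union bound over the $2^N$ deterministic shifts, followed by (2.1), gives
$$e^{-CN}\le\sum_\sigma P(W+h_\sigma\in A)\le2^Ne^{CN}P(W\in A)^{1/2}.$$
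This proves (5.8).

For (5.9), take $\sigma=(-,\dots,-)$. Then $z^\sigma_{NL}\le-N$ whenever all cells are good, and (2.1) applies in the same way. ∎

### 5.3. Proof of the lower bounds in Theorems 1 and 4

**Theorem 1(b).** Take $n=q-1$ and $(1+\alpha)/2<\gamma<H_{q-1}$. Such a $\gamma$ exists because $q\alpha<1$. Put $T=NL$. The left endpoints of the intervals of length $r$ that meet $[0,T]$ form a set of measure $T+r$. So on the event in (5.8), formula (5.4) gives
$$\|DZ_T\|^2\le C\int_0^\infty(T+r)\min(1,r^{2\gamma})\,r^{-2-\alpha}dr\le CT.$$
By scaling,
$$P\big(\|DZ_1\|^2\le C_3N^{1-2H}\big)\ge e^{-CN}.$$
Take $N=\lceil(C_3\varepsilon^{-2})^{1/(2H-1)}\rceil$. This completes the proof of Theorem 1.

**Theorem 4.** Take $n=q$ and $\gamma=1/2$. By self-similarity, (5.8) and (5.9) give
$$P\Big(\sup_{[0,1]}|Z|\le M_1(NL)^{-H}\Big)\ge e^{-CN},\qquad P\big(Z_1\le-L^{-H}N^{1-H}\big)\ge e^{-CN}.$$
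Choose $N$ of order $\varepsilon^{-1/H}$ in the first bound, and of order $x^\rho$ in the second. ∎

## 6. Even orders

It remains to prove the upper tail bound and the exact order in Theorem 4(b). Throughout this section $q$ is even.

### 6.1. A deterministic estimate

For an interval $I$, put
$$\mathcal D_I(u)=\iint_{I^2}|u(s)-u(t)|^2|s-t|^{\alpha-2}\,ds\,dt.$$
For $1\le k\le q-1$, let $\theta_k=k/(q-1)$. Since $q\alpha<1$, we have $\theta_k(1-\alpha)>k\alpha$. So we can fix $\tau>0$ such that
$$\gamma_k:=1-\theta_k(1-\alpha)/2+\tau<H_k\qquad(1\le k\le q-1).$$

**Lemma 6.1.** There are $C$ and $M$, depending only on $q$ and $H$, with the following property. Let $I$ be a closed interval of length one, let $u\in C(I)$, and let $g_1,\dots,g_q\in C^1(I)$. Put $R=1+|\int_Idg_q|+\sum_{k<q}[g_k]_{\gamma_k,I}$. Then
$$\int_Iu^q\,ds+\sum_{k=1}^q\binom qk\int_Iu^{q-k}\,dg_k\ge-CR^M-\mathcal D_I(u).$$

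*Proof.* We first show that, for $w\in C(I)$, $g\in C^1(I)$ and $0<\gamma<1$,
$$\Big|\int_Iw\,dg\Big|\le C[g]_{\gamma,I}\Big(\int_I|w|+\iint_{I^2}|w(s)-w(t)|\,|s-t|^{\gamma-2}ds\,dt\Big).\tag{6.1}$$
Expand $\int_Iwg'$ in the Haar basis. The constant function contributes at most $[g]_{\gamma,I}\int_I|w|$. A dyadic interval $J$ with halves $J^\pm$ contributes at most
$$C[g]_{\gamma,I}\,|J|^{\gamma-2}\iint_{J^-\times J^+}|w(s)-w(t)|\,ds\,dt.$$
The squares $J^-\times J^+$ are disjoint, and $|J|^{\gamma-2}\le|s-t|^{\gamma-2}$ on each of them. Summing over $J$ proves (6.1).

Fix $k<q$ and write $\theta=\theta_k\in(0,1]$. For $s\ne t$, set
$$r=|s-t|,\qquad U=|u(s)|+|u(t)|,\qquad\Delta=|u(s)-u(t)|\,r^{-(1-\alpha)/2}.$$
We have $|u(s)^{q-k}-u(t)^{q-k}|\le CU^{q-k-\theta}|u(s)-u(t)|^\theta$. Therefore
$$|u(s)^{q-k}-u(t)^{q-k}|\,r^{\gamma_k-2}\le CU^{q-k-\theta}\Delta^\theta r^{\tau-1}.$$
Since $\theta(q-2)<2k$, we have $(q-k-\theta)/q+\theta/2<1$. Young's inequality thus provides an exponent $M$ such that, for every $\lambda>0$,
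$$RU^{q-k-\theta}\Delta^\theta\le\lambda(U^q+\Delta^2)+C_\lambda R^M,\qquad R|u|^{q-k}\le\lambda|u|^q+C_\lambda R^M.$$
Moreover,
$$\iint_{I^2}U^qr^{\tau-1}\le C\int_I|u|^q,\qquad\iint_{I^2}\Delta^2r^{\tau-1}\le\mathcal D_I(u),\qquad\iint_{I^2}r^{\tau-1}\le C.$$
Inserting these bounds in (6.1) gives
$$\Big|\int_Iu^{q-k}dg_k\Big|\le C\lambda\Big(\int_I|u|^q+\mathcal D_I(u)\Big)+C'_\lambda R^M.$$
The term $k=q$ is at most $R$ in absolute value. Sum over $k$, take $\lambda$ small, and use $u^q=|u|^q$. ∎

### 6.2. The left tail

Let $X_\varepsilon(s)=W(K_s^\varepsilon)$. This is a continuous stationary Gaussian process; denote its variance by $v_\varepsilon$. For an integer $N\ge1$ and $\omega\in C[0,N]$, set
$$g_k(t;\omega)=\int_0^t\mathrm{He}_k(\omega(s);v_\varepsilon)\,ds.$$
By (5.1) and (5.3), $g_q(N;X_\varepsilon)\to Z_N$ in $L^2$ as $\varepsilon\to0$. By (5.2) and hypercontractivity,
$$\|g_k(t;X_\varepsilon)-g_k(s;X_\varepsilon)\|_r\le C_r|t-s|^{H_k},$$
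uniformly in $\varepsilon$.

Let $R_j(\omega)$ now denote the quantity $R$ of Lemma 6.1 for the functions $g_k(\cdot\,;\omega)$ on $[j-1,j]$. Kolmogorov's criterion gives $ER_j(X_\varepsilon)^M\le C_4$, uniformly in $j$ and $\varepsilon$. So the set
$$A=\Big\{\omega\in C[0,N]:\sum_{j\le N}R_j(\omega)^M\le2C_4N\Big\}$$
satisfies $P(X_\varepsilon\in A)\ge1/2$.

The Cameron–Martin unit ball $\mathcal B$ of $X_\varepsilon$ consists of the functions $u(s)=\langle K_s^\varepsilon,h\rangle$ with $\|h\|\le1$. For such $u$, the difference $u(\cdot+r)-u$ is the convolution of $h$ with an integrable function. The Fourier transform of that function has modulus at most $C|e^{ir\xi}-1||\xi|^{\beta-1}$. Plancherel's theorem gives
$$\mathcal D_{\mathbb R}(u)\le C\int|\widehat h(\xi)|^2|\xi|^{\alpha-1}\Big(\int|e^{ir\xi}-1|^2|r|^{\alpha-2}dr\Big)d\xi\le C,$$
because the inner integral is a constant multiple of $|\xi|^{1-\alpha}$.

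Let $\omega\in A$ and $u\in\sqrt N\,\mathcal B$. Expand $\mathrm{He}_q(\omega+u;v_\varepsilon)$ by (5.1), and apply Lemma 6.1 on each unit interval. This gives
$$g_q(N;\omega+u)\ge-C\sum_{j\le N}R_j(\omega)^M-\mathcal D_{\mathbb R}(u)\ge-C_5N.$$

We now use the Gaussian isoperimetric inequality of Borell and Sudakov–Tsirelson [Bo, §4.3]. It implies that if $A$ has Gaussian measure at least $1/2$, then $A+t\mathcal B$ has inner measure at least $1-e^{-t^2/2}$. Hence
$$P\big(g_q(N;X_\varepsilon)<-C_5N\big)\le e^{-N/2}.$$
Let $\varepsilon\to0$ and use self-similarity. We get $P(Z_1<-C_5N^{1-H})\le e^{-N/2}$ for every integer $N\ge1$. This is the upper bound in Theorem 4(b).

### 6.3. The exact order

We use Carlson's theorem [Ti, §5.8] in the following form. Let $G$ be holomorphic in a half-plane, continuous on its closure, and $O(e^{a|w|})$ there for some $a$. If $G(w)=O(e^{-b|w|})$ on the boundary line for some $b>0$, then $G\equiv0$.

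Suppose the density $p$ of $Z_1$ had order less than $\rho$. The entire extension of the distribution function,
$$\Psi(z)=P(Z_1\le0)+\int_0^zp(w)\,dw,$$
would then satisfy $|\Psi(z)|\le C_\lambda e^{\lambda|z|^\rho}$ for every $\lambda>0$. By Section 6.2, there is $c_2>0$ with $\Psi(-x)\le Ce^{-c_2x^\rho}$ for $x\ge0$.

On the half-plane $0\le\arg w\le\pi$, define
$$G(w)=e^{c_2w/2}\,\Psi(-w^{1/\rho}).$$
This function has exponential type. On the positive axis it is $O(e^{-c_2|w|/2})$. On the negative axis, taking $\lambda=c_2/4$, it is $O(e^{-c_2|w|/4})$. Thus $G\equiv0$ and $\Psi\equiv0$, which is impossible. Together with Theorem 2, this shows that the order of $p$ is exactly $\rho$.

Finally, a bound $|Ee^{iyZ_1}|\le Ce^{-c|y|^a}$ with $a>1/H$ would give order at most $a/(a-1)<\rho$. A bound $|p^{(n)}(0)|\le C^{n+1}(n!)^{H'}$ with $H'<H$ would give order at most $1/(1-H')<\rho$. Both are therefore impossible, and Theorem 4 is proved. ∎

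## References

- [Ay] A. Ayache, *Lower bound for local oscillations of Hermite processes*, Stochastic Process. Appl. 130 (2020); arXiv:1903.04475.
- [BG] N. Barashkov and M. Gubinelli, *A variational method for $\Phi^4_3$*, Duke Math. J. 169 (2020).
- [BM] E. Bacry and J.-F. Muzy, *Log-infinitely divisible multifractal processes*, Comm. Math. Phys. 236 (2003).
- [Bo] V. I. Bogachev, *Gaussian Measures*, Amer. Math. Soc., 1998.
- [DLS] Yu. A. Davydov, M. A. Lifshits and N. V. Smorodina, *Local Properties of Distributions of Stochastic Functionals*, Amer. Math. Soc., 1998.
- [J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge Univ. Press, 1997.
- [KNSV] G. Kerchev, I. Nourdin, E. Saksman and L. Viitasaari, *Local times and sample path properties of the Rosenblatt process*, Stochastic Process. Appl. 131 (2021); arXiv:2005.04032.
- [LNNT1] L. Loosveldt, Y. Nachit, I. Nourdin and C. Tudor, paper on absolute continuity of the finite-dimensional distributions of Hermite processes (2026), cited as described in [M1, M2].
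- [LNNT2] L. Loosveldt, Y. Nachit, I. Nourdin and C. Tudor, subsequent paper on Malliavin smoothness of the Rosenblatt process, cited as described in [M1, M2].
- [M1] E. Moldavskaya, *Malliavin smoothness and density estimates for the third-order Hermite process*, arXiv:2609.07957.
- [M2] E. Moldavskaya, *Malliavin smoothness of Hermite processes of arbitrary order and their Wiener integrals*, arXiv:2609.13320.
- [MVN] B. B. Mandelbrot and J. W. Van Ness, *Fractional Brownian motions, fractional noises and applications*, SIAM Rev. 10 (1968).
- [N] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
- [R] T. Royen, *A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions*, Far East J. Theor. Stat. 48 (2014).
- [Ta] S. Takenaka, *Integral-geometric construction of self-similar stable processes*, Nagoya Math. J. 123 (1991).
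- [Ti] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford Univ. Press, 1939.
- [VT] M. S. Veillette and M. S. Taqqu, *Properties and numerical evaluation of the Rosenblatt distribution*, Bernoulli 19 (2013), 982–1005.
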